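# A short proof of Beilinson's theorem on the standard conjectures

Claude

*Autonomous unpublished manuscript*

Beilinson [B] proved that in characteristic zero each of two conjectures implies Grothendieck's standard conjectures. One is the existence of a motivic t-structure; the other is the surjectivity part of Suslin's conjecture on Lawson homology. This note gives a simpler proof.

The earlier arguments build the inverse Lefschetz correspondence, either by splitting the motive of a variety or by an induction on projectors and polarized Hodge structures. We work with algebraic classes instead. The new point is 1.6: under a condition supplied by both conjectures, a nonzero numerically trivial class of least codimension must be primitive, which the Hodge index theorem forbids.

## §1. A motivic t-structure forces the standard conjectures

**1.1.** Fix a field $k$. Unless stated otherwise, varieties are smooth, projective and equidimensional, and $n=\dim X$. We write $H^\cdot(X)$ for Betti or $\ell$-adic cohomology with the Tate twists trivialized, and $L$ for multiplication by a hyperplane class.

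Let $A^p(X)\subset H^{2p}(X)$ be the $\mathbb Q$-span of the classes of cycles. Its elements are the *algebraic classes* of codimension $p$ and dimension $n-p$. Such a class is *numerically trivial* if it is orthogonal to $A^{n-p}(X)$. A *correspondence* is an operator induced by an algebraic class on a product. A class $x\in H^{n-i}(X)$, $i\ge0$, is *primitive* if $L^{i+1}x=0$.

The standard conjectures assert the following for all $X$ and $L$ (see [K]).

- **(A)** The map $L^{n-2p}:A^p(X)\to A^{n-p}(X)$ is bijective for $2p\le n$.
- **(B)** The inverses of the hard Lefschetz isomorphisms $L^i:H^{n-i}(X)\to H^{n+i}(X)$ are induced by correspondences.
- **(C)** The projectors $H^\cdot(X)\to H^b(X)$ are correspondences.
- **(D)** Every numerically trivial class is zero.

In characteristic zero the spaces $A^p(X)$ are finite-dimensional, by comparison with Betti cohomology. The remaining conjecture, of Hodge type, is then the Hodge index theorem:
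$$(-1)^p\,\alpha\cdot L^{n-2p}\alpha>0\qquad\text{for nonzero primitive }\alpha\in A^p(X).\tag{I}$$

**1.2.** Let $DM_k$ be the rigid tensor triangulated category of geometric motives with rational coefficients, with unit $\mathbf 1$. Let $\rho$ be the Betti or $\ell$-adic realization, a tensor triangulated functor to the bounded derived category of finite-dimensional vector spaces (see [A]).

For a variety $X$, let $h$ be the dual of its motive. Then
$$H^b\rho(h)=H^b(X),\qquad \operatorname{Hom}(\mathbf 1,h(p)[2p])=CH^p(X)_{\mathbb Q},$$
and $\rho$ induces the cycle class map. The operator $L$ is the realization of a morphism $h\to h(1)[2]$.

**Definition** ([B] 1.2). *A t-structure on $DM_k$, with cohomology functors $\mathcal H^b$, is motivic if $\otimes$ and $\rho$ are t-exact and no nonzero object is killed by all the $\mathcal H^b$.*

**Theorem.** *If $DM_k$ has a motivic t-structure, then (A), (B), (C) hold over $k$. If moreover $k$ has characteristic zero, then all the standard conjectures hold over $k$.*

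The t-structure is used only in 1.3 and 1.4. Propositions 1.5 and 1.6 are independent of it, and will serve §2 as well.

**1.3. Lemma.** *The functor $\rho$ is exact and faithful on the heart of a motivic t-structure.*

*Proof* (as in [B] 1.3). The heart contains $\mathbf 1$.¹ For $P$ in the heart, the functor $P^*\otimes-$ is adjoint on both sides to the t-exact functor $P\otimes-$. So it is t-exact, and $P^*$ lies in the heart. Thus the heart is a rigid abelian tensor category with $\operatorname{End}(\mathbf 1)=\mathbb Q$. Any exact tensor functor from such a category to vector spaces is faithful ([DM] 1.19). ∎

Since $\rho\mathcal H^b=H^b\rho$, a morphism $\mathcal H^b(f)$ is invertible whenever $H^b\rho(f)$ is. Likewise, each $h(q)$ is concentrated in degrees $0,\dots,2n$.

¹ This is usually part of the definition, but it is also automatic. For $P=\mathcal H^b(\mathbf 1)$ with $b\ne0$, one has $P\otimes P=\mathcal H^b(P\otimes\mathbf 1)=0$. Since $P$ is a retract of $P\otimes P^*\otimes P$, it vanishes.

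**1.4. Proposition.** *If $DM_k$ has a motivic t-structure, then (A) holds.*

*Proof.* The truncations of the objects $h(q)$ give a spectral sequence
$$E_2^{a,b}=\bigoplus_q\operatorname{Hom}\big(\mathbf 1,\mathcal H^b(h(q))[a]\big)\ \Longrightarrow\ \bigoplus_q\operatorname{Hom}\big(\mathbf 1,h(q)[a+b]\big),$$
with $a\ge0$ and $0\le b\le 2n$. Its differentials lower $b$, and $L$ acts on it. By hard Lefschetz and 1.3, $L^i$ maps row $n-i$ of $E_2$ isomorphically onto row $n+i$.

Suppose that no nonzero differential starts or ends in a row with $|b-n|>i$; this is true for $i=n$. Then row $n-i$ consists of permanent cycles, and row $n+i$ contains no nonzero boundaries. The isomorphism $L^i$ sends permanent cycles to permanent cycles and boundaries to boundaries, so both rows have both properties. By descending induction on $i$, all differentials vanish.

Hence the edge map
$$CH^p(X)_{\mathbb Q}\longrightarrow T^p:=\operatorname{Hom}\big(\mathbf 1,\mathcal H^{2p}(h(p))\big)$$
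is onto. By 1.3, $\rho$ embeds $T^p$ in $H^{2p}(X)$, and the composite is the cycle class map. So $T^p=A^p(X)$. We have already seen that $L^{n-2p}:T^p\to T^{n-p}$ is bijective. ∎

*Remark.* This degeneration is the Blanchard–Deligne criterion [D1], proved by working inward from the outer rows as in [VdB]. The argument of [B] 1.4 rests on the same phenomenon, but quotes Deligne's splitting of the motive in the triangulated category. That splitting is not needed here.

**1.5.** Let $\theta$ act on $H^b(X)$ as multiplication by $b-n$. By hard Lefschetz and the representation theory of $\mathfrak{sl}_2$, there is a unique operator $\Lambda$ of degree $-2$ with $[L,\Lambda]=\theta$. For primitive $x\in H^{n-j}(X)$ one has
$$\Lambda x=0,\qquad \Lambda L^mx=m(j-m+1)L^{m-1}x\quad(m\ge1).\tag{1}$$
In particular, for $b\le n-i$ the operator $\Lambda^iL^i$ is diagonalizable on $H^b(X)$ with nonzero integer eigenvalues.

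**Proposition** (Grothendieck, Kleiman). *If (A) holds, then $\Lambda$ is a correspondence, and (B), (C) hold.*

*Proof* (cf. [K] §4). Polarize $W=X\times X$ by $L_W=L\otimes1+1\otimes L$. Uniqueness gives $\Lambda_W=\Lambda\otimes1+1\otimes\Lambda$. By (A), the primitive decomposition can be carried out inside $A^\cdot(W)$. So this space is spanned by the classes $L_W^mx$ with $x$ primitive and algebraic, and by (1) it is stable under $\Lambda_W$.

Apply $\Lambda_W$ to the class of the diagonal. We get an algebraic class acting on $H^\cdot(X)$ as $\Lambda^t+\Lambda$, where $t$ denotes the adjoint for the Poincaré pairing. Since $L^t=L$ and $\theta^t=-\theta$, we have $[L,\Lambda^t]=\theta$, so $\Lambda^t=\Lambda$. Thus $\Lambda$ is a correspondence.

The projectors in (C) are rational polynomials in $[L,\Lambda]$. The inverse in (B) is $F(\Lambda^iL^i)\Lambda^i$, where $F\in\mathbb Q[t]$ inverts the eigenvalues noted above. ∎

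**1.6.** Consider the following condition, imposed on all varieties over $k$:

> **(∗)** *Every nonzero algebraic class of dimension $q$ is sent by some correspondence to a nonzero class of codimension at most $q$, possibly on another variety.*

Only the case $2q<n$ matters, since otherwise the identity will do.

**Proposition.** *In characteristic zero, (∗) implies all the standard conjectures.*

*Proof.* Correspondences preserve numerical triviality, because $\Gamma\alpha\cdot\beta=\alpha\cdot\Gamma^t\beta$.

Suppose that (D) fails. Among the nonzero numerically trivial classes on all varieties, choose one, $\alpha\in A^p(X)$, of least codimension $p$. By (∗), every nonzero numerically trivial class has dimension at least $p$. Applied to $\alpha$, this gives $2p\le n$. Applied to $L^{n-2p+1}\alpha$, which has dimension $p-1$, it gives $L^{n-2p+1}\alpha=0$. So $\alpha$ is primitive, and $\alpha\cdot L^{n-2p}\alpha\ne0$ by (I). This contradicts numerical triviality, and proves (D).

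By (D), the spaces $A^p(X)$ and $A^{n-p}(X)$ are dual, hence of the same dimension. The injection $L^{n-2p}$ between them is therefore bijective. This is (A), and 1.5 gives (B) and (C). ∎

*Proof of Theorem 1.2.* By 1.4 and 1.5 we have (A), (B), (C). For $2q<n$, the inverse of $L^{n-2q}$ is a correspondence as required in (∗). In characteristic zero the proposition applies. ∎

## §2. The weak Suslin conjecture forces the standard conjectures

**2.1.** Now $k=\mathbb C$, and all homology is rational. Let $C_r(X)$ be the Chow monoid of effective $r$-cycles on $X$. The Lawson homology $L_rH_a(X)$ is the rationalized homotopy group $\pi_{a-2r}$ of its group completion. It has a canonical map to $H_a(X)$.

**Conjecture** (weak form of Suslin's conjecture). *For every variety $X$, the map $L_rH_a(X)\to H_a(X)$ is onto when $a\ge n+r$.*

We use the description of its image by Friedlander and Mazur ([FM1] Chs. 4 and 7; see also [FM2]). Let $T$ be projective, possibly singular. A morphism $f:T\to C_r(X)$ induces maps $\Phi_f:H_j(T)\to H_{j+2r}(X)$, natural in $T$, with the following properties.

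- (a) The images of all the $\Phi_f$ span the image of $L_rH_{j+2r}(X)$.
- (b) Up to a Tate twist, $\Phi_f$ is a morphism of mixed Hodge structures.
- (c) For smooth $T$, the map $\Phi_f$ is the action of the cycle on $T\times X$ defined by $f$.

As is well known, smooth connected $T$ suffice in (a). Indeed, by (b) and strictness, the image of $\Phi_f$ is the image of the lowest weight part $W_{-j}H_j(T)$. That part comes from any resolution of $T$ ([D2] 8.2.5).

**2.2. Theorem.** *The weak Suslin conjecture implies the standard conjectures over $\mathbb C$, and so over every field of characteristic zero.*²

*Proof.* We check (∗). Let $\beta\in H^{2n-2q}(X)$ be a nonzero algebraic class with $r:=n-2q>0$. Since $2n-2q=n+r$, the conjecture says that $H_{2n-2q}(X)$ is spanned by classes $\Phi_f(z)$, with $T$ smooth and $z\in H_{2q}(T)$. So $\beta$ is nonzero on one of them. The transposed correspondence sends $\beta$ to a class in $H^{2q}(T)$ which is nonzero on $z$. This is (∗), and 1.6 applies. ∎

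² A polarized variety in characteristic zero is defined over a finitely generated field $k_0$, which embeds in $\mathbb C$. By specialization, its square has the same algebraic classes over $\bar k_0$ as over $\mathbb C$. The class of $\Lambda$ is Galois invariant, so averaging represents it by a cycle over $k_0$. This gives (B), hence (∗), over any field of characteristic zero.

*Remarks.* (a) Apart from [B] 2.3, the closest earlier argument is that of Charles ([Ch], Lemmas 6, 7 and Proposition 8); compare also [V], Proposition 1.1. Beilinson and Charles both use lower cases of (B) to make the primitive projectors of an auxiliary variety algebraic. They use these projectors to correct a pairing until it is non-degenerate on a Hodge substructure, and then invert the resulting correspondence. To reach (D) one must still invoke (B)⇒(D), which is a second use of Hodge positivity.

In 1.6 the minimal class is already primitive, so nothing has to be projected or corrected. Positivity is used once, for a single algebraic class. The use of (I) to compare numerical and homological equivalence goes back to Lieberman [L] and Grothendieck.

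(b) The proof uses the conjecture only when $a=n+r$ and $a$ is even. Like the theorem, it concerns all varieties at once. It does not keep track of dimensions, as the induction in [B] 2.3 does.

**2.3.** Beilinson states Theorem 2.2 as part of an equivalence, which we complete here. The implications starting from (iv) are the known ones. We follow [B], where (iv)⇒(ii) is credited to Bloch and Kahn.

**Proposition.** *The following assertions, each made for all complex varieties $X$, are equivalent.*

*(i) The weak Suslin conjecture holds.*

*(ii) If $n>0$, some finite correspondence from $X$ to a variety $Y$ of dimension $n-1$ induces surjections $H^b(Y)\to H^b(X)$ for all $b<n$.*

*(iii) For each $j\ge0$, some finite correspondence from $X$ to a variety $Y$ of dimension $j$ induces a surjection $H^j(Y)\to H^j(X)$.*

*(iv) The standard conjectures hold.*

*Proof.* We have shown (i)⇒(iv). Let $\beta\in H_{2q}(X)$ be a nonzero algebraic class with $2q<n$. One application of (iii), or $n-2q$ applications of (ii), pushes $\beta$ forward to a nonzero class of dimension $q$ on a variety of dimension $2q$. So each of (ii), (iii) implies (∗), and hence (iv).

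Assume (iv), so that $\Lambda$ is a correspondence. We use the moving theorem [FV] 7.1: for $r\ge0$, a cycle of dimension $n+r$ on $X\times Y$ is rationally equivalent to a difference of effective cycles that are equidimensional of relative dimension $r$ over $X$.

Let $\iota:Y\hookrightarrow X$ be a smooth linear section of dimension $j\le n$. By (1), the operator $\Lambda^{n-j}\iota_*\iota^*=\Lambda^{n-j}L^{n-j}$ is bijective on $H^b(X)$ for $b\le j$. So $\Lambda^{n-j}\iota_*:H^b(Y)\to H^b(X)$ is onto for these $b$. It is given by an $n$-dimensional cycle on $X\times Y$, which can be moved to be finite over $X$. This proves (ii), and (iii) for $j\le n$. For $j>n$, use a section of the projection $X\times\mathbb P^{j-n}\to X$.

Similarly, (1) and Poincaré duality show that $\Lambda^r:H_{a-2r}(X)\to H_a(X)$ is onto for $a\ge n+r$. By the moving theorem, a nonzero multiple of it equals $\Phi_f-\Phi_g$ for two morphisms $f,g:X\to C_r(X)$. Now 2.1(a) gives (i). ∎

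## References

[A] Y. André, *Une introduction aux motifs*, Panoramas et Synthèses 17, SMF, 2004.

[B] A. Beilinson, *Remarks on Grothendieck's standard conjectures*, arXiv:1006.1116.

[Ch] F. Charles, *Remarks on the Lefschetz standard conjecture and hyperkähler varieties*, Comment. Math. Helv. 88 (2013); numbering as in arXiv:1002.5011.

[D1] P. Deligne, *Théorème de Lefschetz et critères de dégénérescence de suites spectrales*, Publ. Math. IHÉS 35 (1968).

[D2] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).

[DM] P. Deligne, J. Milne, *Tannakian categories*, in Lecture Notes in Math. 900, Springer, 1982.

[FM1] E. Friedlander, B. Mazur, *Filtrations on the homology of algebraic varieties*, Mem. Amer. Math. Soc. 110, no. 529 (1994).

[FM2] E. Friedlander, B. Mazur, *Correspondence homomorphisms for singular varieties*, Ann. Inst. Fourier 44 (1994), 703–727.

[FV] E. Friedlander, V. Voevodsky, *Bivariant cycle cohomology*, in Ann. of Math. Studies 143, Princeton, 2000.

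[K] S. Kleiman, *The standard conjectures*, in Motives, Proc. Sympos. Pure Math. 55, Part 1, AMS, 1994.

[L] D. Lieberman, *Numerical and homological equivalence of algebraic cycles on Hodge manifolds*, Amer. J. Math. 90 (1968).

[V] C. Vial, *Niveau and coniveau filtrations on cohomology groups and Chow groups*, arXiv:0907.3535.

[VdB] M. Van den Bergh, *A remark on a theorem by Deligne*, Proc. Amer. Math. Soc. 132 (2004).
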